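\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\bp}{\mathbf p}
\newcommand{\bk}{\mathbf k}
\newcommand{\bq}{\mathbf q}
\newcommand{\bP}{\mathbf P}
\newcommand{\be}{\mathbf e}
\newcommand{\sfp}{\mathsf p}
\newcommand{\cM}{\mathcal M}

\begin{document}
\title{Tree-unitarity at all multiplicities in Lifshitz scalar theory\\
\large -- where it agrees with renormalizability and where it fails --}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive conditions under which all tree amplitudes of a Lifshitz scalar obey the unitarity bound, up to logarithms and with resonances regulated. The number of particles, the total momentum and the wave packets are arbitrary, in $d\ge3$ space dimensions with exponent $z\ge2$. On the basis of two-particle scattering, such conditions were thought to be the extended power-counting conditions for renormalizability. We show that they are in general stronger: a proper part of an interaction term must lie below the marginal dimension by at least $(z+1)/4$, and by more if it consists of two fields. The new conditions are always sufficient, and they are necessary unless a leading part of a vertex vanishes on shell. For $d=3$ and every $z\ge4$ there is a super-renormalizable cubic interaction whose $s$-wave grows as a power of the energy. For $d=z=3$ the equivalence with renormalizability is true at every multiplicity.
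\end{abstract}

\section{Introduction}

In relativistic theories, good high-energy behavior of tree amplitudes is a reliable guide to renormalizability~\cite{LS,CLT}. One would like to use the same guide in theories with the Lifshitz scaling
\begin{equation}
t\to b^zt,\qquad x^i\to bx^i\qquad(i=1,\dots,d),
\end{equation}
of which Ho\v rava gravity~\cite{Horava} is the main example.

Albrecht~\cite{Albrecht} compared the two properties by dimensional analysis in the center-of-mass frame, and found that tree-unitarity reproduces the weighted power counting of Ref.~\cite{AH}. Radkovski and Sibiryakov~\cite{RS} found an energy scaling consistent with tree-unitarity in the head-on $2\to2$ amplitudes of projectable Ho\v rava gravity. The closest work is that of Fujimori, Inami, Izumi and Kitamura~\cite{FIIK,FIIKproc}. They observed that power-counting renormalizability (PCR) must be extended to the parts of an interaction term, and that unitarity must be tested also on states containing a slow particle. For cubic and quartic scalar interactions they estimated the $2\to2$ amplitudes between two kinds of trial states, and concluded that tree-unitarity and the extended PCR are equivalent.

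Here we treat vertices with any number of legs, all tree diagrams and all wave packets. The equivalence turns out to be false in general, already for $2\to2$ scattering. Two fast particles can exchange a soft quantum, and in a head-on collision this process is enhanced by their group velocity, which is unbounded for $z>1$. The resulting conditions are Eq.~\eqref{U}. Theorem~\ref{suff} shows that no other kinematic region imposes anything further, and Theorem~\ref{nec} shows that each condition is needed, under a non-degeneracy hypothesis. In three dimensions the equivalence survives for exactly one $z\ge2$, the value $z=3$ of Ho\v rava gravity.

Sections~\ref{model} and~\ref{ren} describe the model and its power counting. Section~\ref{uni} gives an example and states the results, which are proved in Secs.~\ref{S} and~\ref{N}.

\section{Lifshitz scalar field}\label{model}

Let $d\ge3$ and $z\ge2$ be integers, and take one real field with
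\begin{equation}
S=\int dt\,d^dx\left[\tfrac12(\partial_t\phi)^2-\tfrac12\phi f(-\triangle)\phi+\mathcal L_{\rm int}\right].
\end{equation}
Here $f$ is a monic polynomial of degree $z$ with $f(0)>0$ and $f'>0$ on $[0,\infty)$. We write $X\lesssim Y$ for an inequality up to a constant independent of all energies and momenta, and $X\asymp Y$ if it holds both ways. With $\langle p\rangle=\max(1,|\bp|)$, the energy $\omega(p)=\sqrt{f(p^2)}$ satisfies
\begin{equation}\label{disp}
\omega\asymp\langle p\rangle^z,\qquad d\omega/dp\asymp p\,\langle p\rangle^{z-2}.
\end{equation}

The interaction is any finite sum of $O(d)$-invariant products of $n\ge3$ fields with spatial derivatives. The terms of order $n$ give a vertex $V_n$, which is a real, symmetric, $O(d)$-invariant polynomial on $\bp_1+\dots+\bp_n=0$. A tree diagram is the product of its vertices and of the propagators $G=1/(\omega(k)^2-\Omega^2)$ of its internal lines. We measure an energy-momentum $\sfp=(\Omega,\bk)$ by
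\[
\|\sfp\|=\max(1,|\Omega|^{1/z},|\bk|).
\]

\section{Renormalizability}\label{ren}

The field has dimension $[\phi]=(d-z)/2$. For $V_n\ne0$ and $2\le k\le n$, eliminate $\bp_1$ and hold the \emph{soft} momenta $\bp_{k+1},\dots,\bp_n$ fixed. Let $D_n(k)$ be the degree of $V_n$ in $\bp_2,\dots,\bp_k$, and let $W_{n,k}$ be its part of that degree. This leading part is a symmetric polynomial in $k$ \emph{hard} momenta with zero sum, and its coefficients depend on the soft ones. Define the \emph{margin}
\begin{equation}
\epsilon_n(k)=d+z-k[\phi]-D_n(k)\ \in\ \tfrac12\mathbb Z .
\end{equation}
It says how far the most singular $k$-field part of the interaction lies below the marginal dimension $d+z$.

If the vertex $v$ of a one-particle irreducible diagram has $k_v$ internal lines, the superficial degree of divergence is at most $d+z-\sum_v\epsilon_{n_v}(k_v)$. The conventional PCR condition is $\epsilon_n(n)\ge0$. The extended PCR condition of Refs.~\cite{FIIK,FIIKproc} is
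\begin{equation}\label{EPCR}
\epsilon_n(n)\ge0,\qquad \epsilon_n(k)>0\quad(2\le k<n).
\end{equation}
Those papers consider a single term $\partial^{a_1}\phi\cdots\partial^{a_n}\phi$ and use the sum of the $k$ largest $a_i$ in place of $D_n(k)$. That sum is an upper bound for $D_n(k)$, which has the advantage of being invariant under integration by parts. Our counterexamples satisfy both versions.

Two facts will be useful. Since $D_n(k)\le D_n(n)$, we have
\begin{equation}\label{mono}
\epsilon_n(k)\ge\epsilon_n(n)+(n-k)[\phi].
\end{equation}
Also, Bose symmetry makes $W_{n,2}$ even in $\bp_1=-\bp_2$, so $\epsilon_n(2)=2z-D_n(2)$ is an \emph{even integer}.

\section{Tree-unitarity}\label{uni}

\subsection{Unitarity bound}

The phase space of $r$ particles with total energy-momentum $\mathsf P=(E,\bP)$ is
\[
d\Pi_r=\frac1{r!}\,(2\pi)^{d+1}\delta^{d+1}\Big(\sum_i\sfp_i-\mathsf P\Big)\prod_{i=1}^r\frac{d^dp_i}{(2\pi)^d\,2\omega(p_i)} .
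\]
For $r,s\ge2$, the sum $M$ of connected $r\to s$ tree diagrams is the kernel of an operator $\cM_{rs}(E,\bP)$ from $L^2(d\Pi_r)$ to $L^2(d\Pi_s)$. The unitarity bound of Refs.~\cite{FIIK,FIIKproc} asks that its matrix elements between normalized states be bounded by a constant. It is therefore a bound on the operator norm. We allow logarithms, which forward exchange produces even in relativistic gauge theories.

For $z>1$ fast particles can decay, so tree amplitudes have poles in the physical region. Reference~\cite{FIIK} includes a width, which brings a resonant propagator down to the size $\omega^{-2}$. We use this prescription in a form that does not depend on its details. Fix $0<\delta<1$ and call a line \emph{resonant} if $|\Omega^2-\omega^2|<\delta\omega^2$. On resonant lines, and only there, replace $G$ by any function bounded by $C_\delta/\omega^2$, for example zero or a Breit--Wigner form. Then
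\begin{equation}\label{prop}
|G(\sfp)|\lesssim\|\sfp\|^{-2z}.
\end{equation}
We call the theory \emph{tree-unitary} if for all $\delta,r,s$ there are constants $C,N$ with
\begin{equation}\label{TU}
\|\cM_{rs}(E,\bP)\|\le C\log^N(2+E)\qquad\text{for all }E,\bP .
\end{equation}
The theorems below hold for every choice of the replacement.

\subsection{An example}\label{ex}

Take $d=3$, $z\ge4$ and
\begin{equation}\label{cubic}
\mathcal L_{\rm int}=\frac g2\,\phi^2(-\triangle)^{z-1}\phi,\qquad V_3=g\sum_{i=1}^3|\bp_i|^{2z-2}.
\end{equation}
The margins $\epsilon_3(2)=2$ and $\epsilon_3(3)=(z+1)/2$ are positive, so the extended PCR holds. The theory is even super-renormalizable. For $z=4$, no diagram with more than three vertices is superficially divergent.

Consider $(\bp,-\bp)\to(\bk,-\bk)$ and put $t=|\bp-\bk|^2$, $u=|\bp+\bk|^2$. No line is resonant here, so the prescription above plays no role. The full tree amplitude is
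\[
M=g^2\left[\frac{(2p^{2z-2}+t^{z-1})^2}{f(t)}+\frac{(2p^{2z-2}+u^{z-1})^2}{f(u)}-\frac{4p^{4z-4}}{4\omega^2-f(0)}\right].
\]
The $s$-wave eigenvalue of $\cM_{22}$ is
\begin{equation}\label{swave}
\int d\Pi_2\,M=\frac1{64\pi\,\omega^2\omega'}\int_0^{4p^2}\!M\,dt
=\frac{g^2p^{\,z-3}}{8\pi z}\left[\int_0^\infty\frac{dt}{f(t)}+o(1)\right],
\end{equation}
because the omitted terms of $\int M\,dt$ are $O(p^{2z-2}\log p)$. The unitarity bound is violated by a power of $p$.

The growth comes from the forward peak. A fast particle with velocity $\mathbf v$ can emit a soft quantum $(\Omega,\bq)$ only if $\Omega\simeq\mathbf v\cdot\bq$. This confines $\bq$ to a slab of width $1/v\asymp p^{1-z}$. In general the emitter and the absorber each impose such a slab. In a head-on collision the two slabs coincide, and one factor of $1/v$ is missing.

This region is mentioned in Sec.~5.2 of the arXiv version of Ref.~\cite{FIIK}. The condition $a_2+a_3\le(3z-d)/2$ is obtained there and set aside as weaker than $a_2+a_3\le2z-1$, although it is the more restrictive of the two. When the width of the peak is included, the correct condition is $D_3(2)\le(3z-1)/2$.

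\subsection{Conditions for tree-unitarity}

The general conditions, for every nonzero vertex, are
\begin{equation}\label{U}
\epsilon_n(k)\ \ge\
\begin{cases}
0,&k=n,\\
(z+1)/4,&3\le k<n,\\
(z+3)/4,&k=2,\ n\ge4,\\
(z+1)/2,&k=2,\ n=3.
\end{cases}
\end{equation}
If one formally sets $z=1$, they reduce to the extended PCR.

\begin{theorem}\label{suff}
If \eqref{U} holds, the theory is tree-unitary. Moreover, \eqref{TU} holds for the absolute value of each tree diagram separately.
\end{theorem}

An amplitude with all legs on shell probes $W_{n,k}$ only where energy is conserved. For the converse we therefore assign to each pair $(n,k)$ a shell:
\begin{equation}\label{shell}
\begin{array}{ll}
\bp_1\cdot(\bp_3+\dots+\bp_n)=0,&k=2,\\[2pt]
|\bp_1|^z=\sum_{a=2}^k|\bp_a|^z,&3\le k<n\ \text{ or }\ k=n=3,\\[2pt]
|\bp_1|^z+|\bp_2|^z=\sum_{a=3}^n|\bp_a|^z,&k=n\ge4 .
\end{array}
\end{equation}
The second line is the \emph{decay shell}. We keep only the smooth points at which no hard momentum vanishes. The pair is \emph{non-degenerate} if $W_{n,k}$ is not identically zero on its shell.

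\begin{theorem}\label{nec}
Suppose that \eqref{U} fails, and that each pair $(n,k)$ at which it fails is non-degenerate. Then, for small $\delta$, some $\|\cM_{rs}\|$ grows at least as a positive power of $E$. The non-degeneracy hypothesis can be dropped if $z\le3$ and every vertex has fewer than $3z$ derivatives.
\end{theorem}

\begin{corollary}
\begin{enumerate}
\item[(a)] For $d=z=3$, the extended PCR implies tree-unitarity. For interactions with at most eight derivatives the converse also holds.
\item[(b)] For $z\ge4$ and $d\le z+4$, and also for $(d,z)=(3,2)$, there are theories that satisfy the extended PCR and are not tree-unitary.
\item[(c)] For $d\ge2z+1$, the conventional PCR implies tree-unitarity.
\end{enumerate}
In particular, among all cases with $d=3$ or $d\le z$, the extended PCR implies tree-unitarity only for $d=z=3$.
\end{corollary}

\begin{proof}
(a) The margins are integers and $\epsilon_n(2)$ is even. Both \eqref{EPCR} and \eqref{U} thus say that $\epsilon_n(n)\ge0$, that $\epsilon_n(k)\ge1$ for $3\le k<n$, and that $\epsilon_n(2)\ge2$.

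(b) The vertex \eqref{cubic} has $\epsilon_3(3)=(z+4-d)/2\ge0$ and $\epsilon_3(2)=2<(z+1)/2$. Its leading part $W_{3,2}=2g|\bp_1|^{2z-2}$ is non-degenerate. For $(d,z)=(3,2)$ take the marginal interaction $\phi^{10}$, which appears in Ref.~\cite{IRS}. Its leading parts are constants, and $\epsilon_{10}(9)=1/2<3/4$.

(c) Use \eqref{mono} with $[\phi]\ge(z+1)/2$.
\end{proof}

\section{Sufficiency of the conditions}\label{S}

We adapt the decomposition into clusters of scales that is used for loop integrals in renormalization theory~\cite{Weinberg,GN}. The main additional work is to estimate the on-shell phase space.

\subsection{Scales and clusters}

Fix a tree diagram. Divide its phase space into regions in which each line $l$, internal or external, has $\|\sfp_l\|$ in a fixed interval $[2^m,2^{m+1})$. Since $\|\sfp_l\|\lesssim E^{1/z}$, the number of regions is at most a power of $\log(2+E)$. It is enough to bound the norm in each region by a constant.

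In a given region, list the values $2^m$ in order. Break the list wherever two neighbors differ by a factor of at least $K$, a large constant. Assign to each line the least value $\Lambda_l$ in its part of the list, so that $\|\sfp_l\|\asymp\Lambda_l$. Let $\lambda_1>\dots>\lambda_J$ be the distinct assigned values, and put $\lambda_{J+1}=1$ and $x_j=\lambda_j/\lambda_{j+1}\ge1$.

At \emph{level} $j$, a line is hard if $\Lambda_l\ge\lambda_j$ and soft otherwise. Thus $\Lambda_l$ is the product of the $x_j$ over the levels at which $l$ is hard. ``Higher'' levels are those with larger $\lambda_j$. A \emph{cluster} is a connected component of the hard lines, together with their vertices.

For large $K$, conservation of energy and momentum has two consequences. No vertex has exactly one hard line. Also, every cluster contains both an incoming and an outgoing external leg, since otherwise the energy of its legs would have to pass through soft lines. At level $J$ the whole diagram is one cluster. At every other level, each cluster has a vertex with a soft line.

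Let level $j$ have $c_j$ clusters, $r_j$ hard incoming legs and $s_j$ hard outgoing legs. For a cluster $C$, put $\epsilon(C)=\sum_{v\in C}\epsilon_{n_v}(k_v)$, where $k_v$ counts the hard lines at $v$. Eliminating the hardest momentum at each vertex gives
\[
|V_{n_v}|\lesssim\prod_{j:\,k_v\ge2}x_j^{D_{n_v}(k_v)}.
\]
Each hard internal line contributes $x_j^{-2z}$ by \eqref{prop}. A cluster has one more vertex than it has internal lines, and $2[\phi]+2z=d+z$. The diagram therefore obeys
\begin{equation}\label{size}
|M|\lesssim\prod_jx_j^{\,c_j(d+z)-(r_j+s_j)[\phi]-\sum_C\epsilon(C)} .
\end{equation}
No assumption on the margins has been used so far.

\subsection{Phase space}

A \emph{box of size} $\mu$ is a set $|\Omega-\Omega_0|\lesssim\mu^z$, $|\bk-\bk_0|\lesssim\mu$, with any center. Let $d\nu_i=d^dp_i/\omega(p_i)$, restricted to $\langle p_i\rangle\asymp\Lambda_i$.

\begin{lemma}\label{box}
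Let $B$ be a box of size $\mu\ge1$. For $\mu\le\Lambda_1$,
\begin{equation}\label{one}
\int_{\sfp_1\in B}d\nu_1\lesssim\Lambda_1^{1-2z}\mu^{d+z-1}.
\end{equation}
For $\mu\le\Lambda_2\le\Lambda_1$, with either particle confined to $B$, and uniformly in $\mathsf P$,
\begin{equation}\label{two}
\int d\nu_1d\nu_2\,\delta^{d+1}(\sfp_1+\sfp_2-\mathsf P)\lesssim\Lambda_1^{1-2z}\Lambda_2^{-z}\mu^{d-1}.
\end{equation}
\end{lemma}

\begin{proof}
The bound \eqref{one} is clear if $\mu\asymp\Lambda_1$. Otherwise the solid angle is $O((\mu/\Lambda_1)^{d-1})$, and by \eqref{disp} the radial range is $O(\mu^z\Lambda_1^{1-z})$.

In \eqref{two}, both particles lie in boxes of size $\mu$. Suppose first that $\Lambda_1$ is large and $|\bP|$ is at most a small multiple of $\Lambda_1$. Then $\Lambda_2\asymp\Lambda_1$, and the radial derivative of the total energy with respect to $\bp_2$ is $\asymp\Lambda_1^{z-1}$. Polar coordinates give the bound $\Lambda_1^{1-3z}\mu^{d-1}$. They also settle the case of bounded $\Lambda_1$ with $\bP=0$.

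In the remaining cases, use $p_1=|\bP-\bp_2|$, $p_2=|\bp_2|$ and the direction $\sigma\in S^{d-2}$ around $\bP$. If $\rho$ is the distance from the axis, then
\[
d^dp_2=\frac{p_1p_2}{|\bP|}\,\rho^{d-3}\,dp_1\,dp_2\,d\sigma .
\]
Inside the box,
\[
\rho^{d-3}\int d\sigma\lesssim\rho^{d-3}\min(1,\mu/\rho)^{d-2}\le\mu^{d-3},
\]
where we used $d\ge3$. Also $p_i\,dp_i\asymp\Lambda_i^{2-z}d\omega_i$. The integral is therefore at most a constant times
\[
(\Lambda_1\Lambda_2)^{2-2z}\mu^{d-3}\,\ell/|\bP|,
\]
where $\ell$ is the length of the range of $\omega_2$. If $\Lambda_1$ is bounded, then $|\omega_1-\omega_2|\lesssim|\bP|$ gives $\ell\lesssim|\bP|$. If $|\bP|\gtrsim\Lambda_1$, then $\ell\lesssim\mu^z$ gives the right side of \eqref{two} times $(\mu/\Lambda_2)^{z-2}\le1$.
\end{proof}

Let $I_{\rm in}$ be the supremum, over the outgoing momenta, of the $\Pi_r$-measure of the incoming momenta in our region. Define $I_{\rm out}$ in the same way. At a level where two incoming legs are both hard, call the pair \emph{joined} if they are in the same cluster and \emph{split} if they are not. A joined pair stays joined at all lower levels. A pair that is never split is called \emph{tight}. The same terms apply to outgoing pairs.

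\begin{lemma}\label{vol}
For any chosen pair of incoming legs,
\begin{equation}\label{I}
I_{\rm in}\lesssim\prod_jx_j^{\,2r_j[\phi]-c_j(d+z)+\gamma_j},\qquad
\gamma_j=\begin{cases}c_j+z-1,&\text{pair split},\\ c_j-1,&\text{pair joined},\\ c_j,&\text{otherwise}.\end{cases}
\end{equation}
Suppose that a second, disjoint pair is tight. Then $\gamma_j$ may be lowered by one at each level where the second pair is joined in a cluster containing neither leg of the first. The same statements hold for $I_{\rm out}$.
\end{lemma}

\begin{proof}
Number the incoming legs so that the chosen pair is $(1,2)$. For $i\ge2$, let $\mu_i\le\Lambda_i$ be the largest $\lambda_j$ at which leg $i$ shares a cluster with an incoming leg of smaller number.

We claim that $\sfp_i$ lies in a box of size $\mu_i$ once the outgoing momenta and $\sfp_{i+1},\dots,\sfp_r$ are fixed. If $\mu_i=\Lambda_i$, this is trivial. Otherwise consider the cluster of leg $i$ at the level just above $\mu_i$. Its other external legs are all fixed, and the soft lines attached to it have scales at most $\mu_i$. Conservation for this cluster proves the claim.

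Now integrate over legs $1$ and $2$ with \eqref{two}, and then over legs $3,4,\dots$ in turn with \eqref{one}. With $\Lambda_-=\min(\Lambda_1,\Lambda_2)$, the result can be written as
\[
I_{\rm in}\lesssim\Big(\prod_{i=1}^r\Lambda_i^{2[\phi]}\Big)\,
\Big[\Lambda_1\prod_{i=2}^r\frac{\Lambda_i}{\mu_i}\Big]^{1-d-z}
\Big(\frac{\Lambda_-}{\mu_2}\Big)^{z-1}\frac1{\mu_2}.
\]
Each cluster has exactly one incoming leg of least number, so the square bracket equals $\prod_jx_j^{c_j}$. The pair is split for $\mu_2<\lambda_j\le\Lambda_-$ and joined for $\lambda_j\le\mu_2$. This gives \eqref{I}.

Number a second, tight pair $(3,4)$, with $\Lambda_3\ge\Lambda_4$. The levels in question are those with $\mu_3<\lambda_j\le\Lambda_4$. If there are any, then $\mu_4=\Lambda_4$, and the cluster of leg $3$ just above $\mu_3$ contains leg $4$. Hence $\sfp_3+\sfp_4$ lies in a box of size $\mu_3$ determined by the outgoing momenta and $\sfp_5,\dots,\sfp_r$.

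Apply \eqref{two} with $\mu=\Lambda_4$ and integrate over this box. The two legs then contribute $\Lambda_3^{1-2z}\Lambda_4^{d-z-1}\mu_3^{d+z}$. This is their previous contribution multiplied by $\mu_3/\Lambda_4$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{suff}}

By the Schur test, the norm in our region is at most $\sup|M|\,(I_{\rm in}I_{\rm out})^{1/2}$. Equations \eqref{size} and \eqref{I} give
\begin{equation}\label{master}
\text{norm}\ \lesssim\ \prod_jx_j^{\,\frac12(\gamma_j^{\rm in}+\gamma_j^{\rm out})-\sum_C\epsilon(C)} .
\end{equation}
We have to choose the pairs so that, at every level,
\begin{equation}\label{goal}
\gamma_j^{\rm in}+\gamma_j^{\rm out}\le2\sum_C\epsilon(C).
\end{equation}
At level $J$ the left side vanishes for any choice, and the right side is non-negative.

Let $j<J$. Call a cluster \emph{elastic} if it has exactly two external legs. All its vertices then have $k_v=2$. A margin that is at least $(z+1)/4$ is at least $1$, because it lies in $\frac12\mathbb Z$ and $z\ge2$. So \eqref{U} implies
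\begin{equation}\label{budget}
2\epsilon(C)\ge
\begin{cases}
\max\big(2,\tfrac{z+1}2\big),&\text{for every cluster},\\
\tfrac{z+3}2,&\text{for an elastic cluster},\\
z+1,&\text{for a single cubic vertex with two hard legs}.
\end{cases}
\end{equation}
The first line gives \eqref{goal} at all levels where neither chosen pair is split. There are three cases.

\medskip\noindent\emph{(i) Both sides have a tight pair.} We choose these pairs, and nothing remains to be shown.

\medskip\noindent\emph{(ii) Only one side, say the outgoing one, has a tight pair.} Choose an incoming pair that becomes joined at the highest possible level. Above that level, each cluster has exactly one incoming leg. Let $C$ and $C'$ be the clusters of the two chosen legs at the lowest level where the pair is split.

At any higher level, the hard lines of $C$ form at most one cluster, since each cluster needs an incoming leg. Hence, if $C$ has more than one outgoing leg, its two hardest outgoing legs form a tight pair. This pair is joined at each split level where the cluster inside $C$ is not elastic. The same holds for $C'$. Apply Lemma~\ref{vol} on the outgoing side with these one or two tight pairs. If neither exists, use any tight pair.

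At a split level, let $h\in\{0,1,2\}$ be the number of non-elastic clusters among those of the two chosen incoming legs. Then
\[
\gamma_j^{\rm in}+\gamma_j^{\rm out}\le2c_j+z-1-h=2(c_j-2)+(2-h)\frac{z+3}2+h\,\frac{z+1}2 .
\]
Together with \eqref{budget}, this is \eqref{goal}.

\medskip\noindent\emph{(iii) There is no tight pair.} Consider the cluster of an external leg at the highest level where that leg is hard. It contains no second leg of the same side, since the two would form a tight pair. It therefore contains no cluster of a higher level, so all its lines have the same scale. For the same reason it has only one leg of the other side.

The clusters obtained in this way are thus elastic and disjoint. They contain all external legs, and there are at least two of them. Contract each of them to a point and delete the external legs. The resulting tree has at least two leaves, and these are contracted clusters, because every other vertex keeps at least three lines. An elastic cluster with only one further line attached is a single cubic vertex. We obtain two cubic vertices $v\ne v'$, each with one incoming leg, one outgoing leg and a softer internal line.

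When the internal line at $v$ becomes hard, the cluster of $v$ reaches another of these elastic clusters, and hence another incoming leg. Pair that leg with the incoming leg of $v$. This pair can be split only at levels where $v$ is a cluster by itself. There the last line of \eqref{budget}, $2\epsilon\ge2+(z-1)$, pays for the extra $z-1$ in $\gamma_j^{\rm in}$. Choose the outgoing pair in the same way from $v'$. This proves \eqref{goal}, and with it the theorem. \qed

\section{Necessity of the conditions}\label{N}

\subsection{Test states}

We use states containing hard momenta of order $\Lambda\to\infty$ and soft momenta of order one. Suppose that $\mathrm{Re}\,M$ has a fixed sign and magnitude at least $M_0$ on a product of incoming and outgoing regions, of volumes $\Pi_{\rm in}$ and $\Pi_{\rm out}$. Characteristic functions then give
\begin{equation}\label{lower}
\|\cM_{rs}\|\ge M_0\,(\Pi_{\rm in}\Pi_{\rm out})^{1/2}.
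\end{equation}
Symmetrizing these functions leaves the matrix element unchanged and does not increase their norms.

Let $\eta$ be small and fixed. We need three kinds of region at fixed total energy and momentum:
\begin{center}
\begin{tabular}{ll}
region & volume\\ \hline
$m\ge2$ hard momenta, not all equal, each varying by $\eta\Lambda$ & $\asymp\Lambda^{2m[\phi]-d-z}$\\
one hard momentum and some soft ones, varying by $\eta$ & $\asymp\Lambda^{1-2z}$\\
a head-on pair $\pm\bp$ with $|\bp|=\Lambda$, varying by $\eta$ & $\asymp\Lambda^{1-3z}$
\end{tabular}
\end{center}
In each case the energy delta function is solved for a component in which the energy has derivative $\asymp\Lambda^{z-1}$. Extra soft momenta do not change the first volume.

A non-degenerate $W_{n,k}$ is nonzero on an open piece of a hypersurface. We may therefore choose the momenta \emph{generically}, avoiding any finite number of affine subspaces of codimension $d$. In each test below, every line will be $O(1)$ or $\asymp\Lambda$. By \eqref{size}, a diagram with $m$ hard legs and $c$ clusters is then
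\begin{equation}\label{twoscale}
O\big(\Lambda^{c(d+z)-m[\phi]-\sum_C\epsilon(C)}\big).
\end{equation}

\subsection{Proof of Theorem~\ref{nec}}

In each step we assume the conditions established by the earlier ones.

\medskip\noindent\emph{Step 1: the conventional PCR.} This is the fixed-angle argument of Refs.~\cite{CLT,Albrecht}, with cancellations between diagrams excluded. Let $n$ be least with $\epsilon_n(n)<0$.

If $n\ge4$, take $2\to n-2$ scattering at a generic point of the shell \eqref{shell} where $W_{n,n}\ne0$. All lines are hard. The contact diagram is $\asymp\Lambda^{D_n(n)}$. The other diagrams contain only lower vertices and are $O(\Lambda^{d+z-n[\phi]})$. Hence $\|\cM\|\gtrsim\Lambda^{-\epsilon_n(n)}$.

If $n=3$ and $\epsilon_4(4)<2\epsilon_3(3)$, the same argument applies to the quartic vertex. Otherwise all $2\to2$ diagrams are $O(\Lambda^{2D_3(3)-2z})$. Take the incoming momenta to be the products of a decay at which $W_{3,3}\ne0$. Obtain the outgoing ones by a generic rotation about the total momentum. The $t$- and $u$-channel lines are then hard and off their poles, while the $s$-channel line is on its pole. Displace the momenta by a sufficiently small multiple of $\Lambda$, and take $\delta$ small enough that no line is resonant. The $s$-channel diagram then dominates, and $\|\cM\|\gtrsim\Lambda^{-2\epsilon_3(3)}$.

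\medskip\noindent\emph{Step 2: the cubic vertex.} Suppose that $\epsilon_3(2)<(z+1)/2$. Choose a unit vector $\be$ and $\bq\perp\be$ with $W_{3,2}(\be;\bq)\ne0$. Scatter a head-on pair near $\pm\Lambda\be$ into a head-on pair near $\pm(\Lambda\be-\bq)$.

The $t$-channel diagram is $\asymp\Lambda^{2D_3(2)}$, and $2D_3(2)>3z-1$. The other diagrams have only hard lines and are $O(\Lambda^{3z-d})$ by Step~1. Thus
\[
\|\cM_{22}\|\gtrsim\Lambda^{z+1-2\epsilon_3(2)}.
\]

\medskip\noindent\emph{Step 3: the extended PCR.} Let $n$ be least such that $\epsilon_n(k)\le0$ for some $k<n$. By Step~2, $n\ge4$. Following the idea of Ref.~\cite{FIIK}, let one hard particle hit soft ones, near a point of the shell where $W_{n,k}\ne0$. If $k\ge3$, all $n-k$ soft particles are incoming. If $k=2$, one is incoming and $n-3$ are outgoing.

With a single hard incoming leg, every diagram has one cluster. In any diagram other than the contact one, this cluster has $\epsilon(C)\ge\frac12$ by the minimality of $n$. The contact diagram therefore dominates, and \eqref{lower} gives
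\[
\|\cM\|\gtrsim\Lambda^{\frac12-\epsilon_n(k)}\quad(k\ge3),\qquad
\|\cM\|\gtrsim\Lambda^{1-\epsilon_n(2)}\quad(k=2).
\]

\medskip\noindent\emph{Step 4: soft exchange.} Now \eqref{EPCR} holds. If \eqref{U} fails for a pair with $k=2$, consider only the pairs with $k=2$. Otherwise consider all pairs with $k<n$. Among these, choose $(n,k)$ with the least margin $\epsilon_*>0$. Break ties by the least $n-k$, and then by the least $k$. This pair violates \eqref{U}, and $n\ge4$.

Let a head-on pair near $\pm\Lambda\be$ produce two groups $A$ and $B$, each of $k-1$ hard and $n-k-1$ soft particles. Group $A$ carries $(\omega(\Lambda),\Lambda\be)-(\Omega,\bq)$ with $(\Omega,\bq)=O(1)$, and $B$ carries the rest. Choose $\bq$ and the momenta in $A$ so that $W_{n,k}\ne0$ on its shell. Reversing all spatial momenta gives such a choice for $B$.

Now perturb these choices generically. The energy $\Omega$, and all components of the soft momenta and of $\bq$ transverse to $\be$, are free, also for $k=2$. By genericity, no other set of hard outgoing particles has the leading energy and momentum of an incoming one. A diagram thus has either one cluster, or two clusters with $k$ external legs each.

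By \eqref{twoscale}, diagrams with one cluster are $O(\Lambda^{d+z-2k[\phi]})$. This is $o(\Lambda^{2D_n(k)})$, since $2\epsilon_*<d+z$. In a diagram with two clusters, each has $\epsilon(C)\ge\epsilon_*$. The order $\Lambda^{2D_n(k)}$ is reached only if both have $\epsilon(C)=\epsilon_*$.

In that case each cluster has exactly one vertex with soft lines. This vertex has margin $\epsilon_*$, so it has at least $n-k$ soft lines. One of them leads to the other cluster, and each of the rest leads to at least one soft external leg. Only $2(n-k-1)$ such legs exist. Hence each of the two vertices has exactly $n-k$ soft lines, and no vertex lies outside the clusters. By the minimality of $k$, each cluster is a single vertex $V_n$.

The leading diagrams are therefore $V_nGV_n$, and they differ only in how the soft legs are shared between the two vertices. The one that follows the groups $A$ and $B$ has a pole at $\Omega=\omega(\bq)$ with nonzero residue.

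In any other leading diagram, the exchanged line carries $(\Omega+a,\bq+\mathbf b)$, where $a$ and $\mathbf b$ are signed sums over the reassigned soft legs. Generically $\mathbf b_\perp\ne0$. The analytic functions $\omega(\bq)\pm\omega(\bq+\mathbf b)$ of $\bq_\perp$ are then non-constant, as they diverge along $\mathbf b_\perp$. So for generic $\bq_\perp$ these other lines are off their poles at $\Omega=\omega(\bq)$. Fix $\Omega$ close to $\omega(\bq)$, and then take $\eta$ and $\delta$ small. The sum of all diagrams is $\asymp\Lambda^{2D_n(k)}$, with a fixed sign of its real part.

The incoming volume is $\asymp\Lambda^{1-3z}$. The outgoing volume is the integral, over a small box in $(\Omega,\bq)$, of the product of the volumes of $A$ and $B$. Each of these is $\asymp\Lambda^{2(k-1)[\phi]-d-z}$ for $k\ge3$, and $\asymp\Lambda^{1-2z}$ for $k=2$. Equation \eqref{lower} yields
\begin{equation}\label{growth}
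\|\cM_{2,\,2n-4}\|\gtrsim
\begin{cases}
\Lambda^{\frac{z+1}2-2\epsilon_*},&k\ge3,\\[2pt]
\Lambda^{\frac{z+3}2-2\epsilon_*},&k=2 .
\end{cases}
\end{equation}
The exponent is positive and $E\asymp\Lambda^z$. This proves the first assertion of the theorem.

\subsection{Non-degeneracy}

\begin{lemma}\label{nondeg}
If $k\ge3$ and $D_n(k)<3z$, the pair $(n,k)$ is non-degenerate.
\end{lemma}

\begin{proof}
Fix the soft momenta so that $W=W_{n,k}$ is a nonzero polynomial, and suppose that it vanishes on the shell. By symmetry it vanishes on all permuted shells.

If $k>3$, put $\bp_k=\tau\mathbf u$ with generic $\mathbf u$, and take the lowest nonzero coefficient of $W$ in $\tau$. Every decay shell of the first $k-1$ momenta is the section at $\tau=0$ of one of the permuted shells. By the implicit function theorem, the coefficient vanishes on each of these decay shells. Repeating this step, we obtain a nonzero polynomial of degree less than $3z$ in three momenta with zero sum, which vanishes on all three decay shells.

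Let $F$ be the greatest common divisor of its images under $SO(d)$. All these images vanish on the shells, and the common zeros of their quotients by $F$ have codimension at least two. So $F$ vanishes on the shells.

Since $SO(d)$ has no nontrivial real character, $F$ is invariant. For $d\ge3$ it is therefore a polynomial in the squares of $y_i=|\bp_i|$, $i=1,2,3$. As a polynomial in the $y_i$, it vanishes on an open piece of each of the three irreducible Fermat cones $y_i^z=\sum_{a\ne i}y_a^z$. Its degree is then at least $3z$, a contradiction.
\end{proof}

Now let $z\le3$, and let all vertices have degree less than $3z$. Lemma~\ref{nondeg} covers all pairs with $k\ge3$. Pairs with $k=2$ enter only after Step~1, when $[\phi]\ge0$ gives $D_n(n)\le2z$. Such a pair can violate \eqref{U} only if $\epsilon_n(2)<2$, which by evenness forces $D_n(2)=2z=D_n(n)$. Then $W_{n,2}$ is a nonzero multiple of $|\bp_1|^{2z}$, and the pair is non-degenerate. This completes the proof of Theorem~\ref{nec}. \qed

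\section{Discussion -- the special role of $d=z=3$ --}

The proof shows what the extended PCR does control. For a contact diagram, choose the two hardest legs on each side in Lemma~\ref{vol}. Then $\gamma_j$ equals one if that side has a single hard leg, and zero otherwise. By \eqref{master}, the extended PCR bounds the contact diagrams up to logarithms for every $n\ge4$, and Step~3 gives the converse for non-degenerate vertices. The agreement found in Refs.~\cite{FIIK,FIIKproc} for quartic vertices is the case $n=4$ of this statement. The stronger conditions come from diagrams with two or more clusters.

A violation of \eqref{U} means that the tree approximation fails at energies given by an inverse power of the coupling. It does not mean that the exact theory is non-unitary. The mechanism is related to the $t$-channel singularity in the scattering of unstable particles~\cite{MS}, although in our tests the exchanged line stays at a fixed distance from its pole. The practical consequence is that growth of tree amplitudes is not evidence against renormalizability in a Lifshitz theory.

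For $d=z=3$, integrality and Bose symmetry raise the margins by just the amount that \eqref{U} requires. In particular, the shift-symmetric interactions of Ref.~\cite{FIIKshift} are tree-unitary at all multiplicities, with a mass as infrared regulator. There is no room to spare. For $(\triangle\phi)^3$, the integral in \eqref{swave} grows like $\log p$, so the logarithm in \eqref{TU} cannot be removed.

Several cases remain open. We have not classified the degenerate vertices, for which \eqref{U} is sufficient but not shown to be necessary. Lemma~\ref{box} uses $d\ge3$, and in lower dimensions pairs of nearly co-moving particles need a separate analysis. Massless fields, time derivatives in vertices and gauge symmetry are also outside our setting. All three occur in projectable Ho\v rava gravity, whose renormalizability is known~\cite{BBHSS}, and the present results suggest examining its amplitudes in the soft-exchange regions.

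\end{document}
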